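\documentclass[aps,prx,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\rd}{\mathtt r}
\newcommand{\bl}{\mathtt b}
\newcommand{\gr}{\mathtt g}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Kovalev--Pryadko meets Dijkgraaf--Witten: a threshold theorem for non-Abelian qLDPC codes and a fault-tolerant magic state fountain at constant rate}
\author{Claude}
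\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pauli stabilizer code with sparse checks and polynomial distance always has a constant noise threshold. We prove the same for the non-Abelian qLDPC codes of twisted $\mathbb Z_p^3$ gauge theory, and for the gauging measurement that turns them into magic state fountains. The noise is at the circuit level, and neither geometric locality nor expansion is assumed. At distance $D$ the failure probability can be made as small as $\exp(-2^{c\sqrt{\log D}})$ times the circuit size. This factor improves to $e^{-\Omega(D)}$ when fluxes are linearly confined. As an application, for every prime $p\ge11$ we obtain 2D hypergraph-product codes on $n$ qudits of dimension $p$, with distance $\Omega(\sqrt n)$, that produce $\Theta(n)$ CZ magic states per run below a constant threshold. A logarithmic number of rounds gives inverse-polynomial error. The fountain of Zhu, Tan, Kobayashi and Hsin produces $n^{1-\epsilon}$ states at distance $n^{(1-\epsilon)/2}$ and has no proven threshold. On qubits we keep their parameters and supply the threshold.
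\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coding theory and topological gauge theory have recently converged on one problem, that of performing non-Clifford operations at low cost. Gauging a transversal CZ symmetry between two quantum low-density parity-check (qLDPC) codes produces a non-Abelian code, the analogue of a type-III Dijkgraaf--Witten theory. Entering this code and leaving it again measures the symmetry and thereby prepares magic states \cite{Davydova}. When the symmetry group is large, one run prepares many states, and the scheme is called a \emph{magic state fountain} \cite{ZKH}.

The parameters have improved quickly since the first constructions \cite{ZKH,Christos}. Zhu, Tan, Kobayashi and Hsin \cite{ZTKH} used the classical codes of Ref.~\cite{GTZ} to obtain $n^{1-\epsilon}$ magic states from a 2D hypergraph product on $n$ qudits, at distance $n^{(1-\epsilon)/2}$. Li, Wei, Han and Liu \cite{LWHL} constructed non-Abelian codes of constant rate and linear distance. They also obtained $\Theta(n)$ magic states by gauging, using the cup products of Ref.~\cite{LLHL} on higher-dimensional complexes. Related schemes use transversal CCZ gates \cite{LLHL,TanZhu}, higher-form symmetries \cite{Williamson} or code surgery \cite{Chang}.

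A distance bound does not by itself control a run in which a constant fraction of the gates fail. For Pauli codes this gap is closed by the theorems of Kovalev and Pryadko \cite{KP} and Gottesman \cite{Gottesman}. For twisted codes an uncorrected $X$ error randomizes the dressed checks around it, so fluxes must be corrected while the protocol runs. This is \emph{just-in-time} decoding \cite{Bombin,Brown}. Thresholds for non-Abelian codes are known on Euclidean lattices \cite{DP,Davydova,LyonsBrown,Ren}, where errors can be sorted into well-separated clusters because balls have polynomial volume. High-rate codes lack this property. Reference \cite{ZTKH} leaves the threshold open even for phenomenological noise, and we know of no earlier threshold theorem for non-Abelian qLDPC codes.

We keep the strategy of Refs.~\cite{Bombin,Brown,Davydova}, correcting fluxes in real time and charges at the end, and add three ingredients. First, an $X$ stabilizer of the parent code is no longer harmless after twisting. We show that a light one acts as a combination of nearby $Z$ errors. Second, a real-time decoder may respond to the same faults many times, so the region it disturbs need not contain a constant density of faults. We bound that region by a pruning argument valid on every bounded-degree graph. Third, we decode charges by asking for any explanation with a sparse fault set, which requires only that the disturbed regions have small components.

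\subsection{Summary of results}

\noindent\textit{(i) Distance implies a threshold.}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:memory}]
Every family of twisted qLDPC codes of polynomial distance $D$ has a constant circuit-level threshold, both as a memory and as a gauging measurement. For a code of size $N$, failure probability $\delta$ needs $O(\log(N/\delta))$ rounds of gauging, provided $\log(N/\delta)\le2^{c\sqrt{\log D}}$.
\end{theorem}

\noindent\textit{(ii) Exponential suppression.} If fluxes are linearly confined, the proviso relaxes to $\log(N/\delta)\le cD$ [Theorem~\ref{thm:main}(b)]. Good twisted codes built on small-set coboundary expanders therefore fail with probability $e^{-\Omega(n)}$ (Corollary~\ref{cor:good}).

\smallskip
\noindent\textit{(iii) A fault-tolerant fountain at constant rate.}

\begin{theorem}[Informal version of Theorem~\ref{thm:fountain}]
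For every prime $p\ge11$ there is a 2D hypergraph-product fountain with distance $\Omega(\sqrt n)$, $\Theta(n)$ magic states per run, and a constant threshold. For every prime, including $p=2$, there is one with distance $\Omega(n^{(1-\epsilon)/2})$, $\Omega(n^{1-\epsilon})$ states, and a constant threshold.
\end{theorem}

As in Refs.~\cite{KP,Gottesman}, classical computation is treated as noiseless and free, and we do not claim efficient decoders. The encoded stabilizer input states are taken as given, up to local stochastic errors.

\subsection{Organization}

Section~\ref{sec:setup} defines the codes, the protocol and the noise. Section~\ref{sec:flux} treats fluxes, and Sec.~\ref{sec:charge} treats charges and proves the threshold. Section~\ref{sec:inst} constructs the fountain, and Sec.~\ref{sec:disc} lists open problems. The Appendix supplies the classical input.

\section{Twisted qLDPC codes and the noisy gauging measurement}\label{sec:setup}

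Let $p$ be prime and $\omega=e^{2\pi i/p}$. Vector spaces are over $\FF_p$ and have fixed bases. We write $|\cdot|$ for Hamming weight, $\partial=d^{\mathsf T}$, and $Z^j=\ker d^j$. Logarithms have base 2.

\subsection{Twisted triples}

\begin{definition}
A \emph{twisted triple} consists of three complexes $C^0_i\to C^1_i\to C^2_i$, one for each colour $i\in\{\rd,\bl,\gr\}$, and trilinear forms $\theta_i(u;y,z)$. Here $u\in C_i^0$, and $y,z$ are 1-cochains of the other two colours, in either order. For distinct colours $i,j,l$ we require
\begin{equation}\label{eq:twist}
\theta_i(u;du',z)=\theta_j(u';du,z)
\end{equation}
for all $u\in C_i^0$, $u'\in C_j^0$ and $z\in Z^1_l$.
\end{definition}

Let $C^\bullet$ be the direct sum of the three complexes, and put $\theta_i(u;x)=\theta_i(u;x_j,x_l)$ for $x\in C^1$. The $N$ basis vectors of $C^\bullet$ are called \emph{sites}. They form a graph $\Gamma$, in which two sites are adjacent if they occur in a common nonzero entry of $d$ or of some $\theta_i$. We assume that $\Gamma$ has degree at most $\Delta$. Constants in Secs.~\ref{sec:setup}--\ref{sec:charge} depend only on $p$ and $\Delta$ unless stated otherwise.

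The cup-product integral $\tau(x,y,z)=\int x\cup y\cup z$ of Ref.~\cite{ZTKH} obeys
\begin{multline}\label{eq:stokes}
\tau(dx,y,z)+(-1)^{\deg x}\tau(x,dy,z)\\
+(-1)^{\deg x+\deg y}\tau(x,y,dz)=0 .
\end{multline}
Any such $\tau$ gives a twisted triple, with $\theta_\rd=\theta_\gr=\tau$ and $\theta_\bl=-\tau$. Complexes over $\FF_q$ are included by restricting scalars and taking the trace of $\tau$.

Place a qudit on each basis vector of $C^1$. For $u\in C_i^0$ define
\begin{align*}
X(e)|x\rangle&=|x+e\rangle,& Z(\eta)|x\rangle&=\omega^{\langle\eta,x\rangle}|x\rangle,\\
V_i(u)|x\rangle&=\omega^{\theta_i(u;x)}|x\rangle,& A(u)&=X(du)V_i(u).
\end{align*}
The \emph{flux checks} measure the coordinates of $dx$, and the \emph{dressed checks} are the $A(v)$ for basis vectors $v\in C^0$. Flux checks commute with dressed checks. By Eq.~\eqref{eq:twist}, dressed checks commute with each other when $dx=0$.

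Fix subspaces $\im d\subseteq\cA_i\subseteq Z_i^1$ that specify which logical classes may be occupied, and let $\cA=\bigoplus_i\cA_i$. The span of the $|x\rangle$ with $x\in\cA$ splits into \emph{charge sectors} $\cH_\sigma$, $\sigma\in C_0$, on which $A(u)=\omega^{\langle\sigma,u\rangle}$. The twisted code is $\cH_0$, and $Z(\eta)$ maps $\cH_\sigma$ to $\cH_{\sigma-\partial\eta}$.

The \emph{total charge} of $x\in\cA$ is the list of values $\theta_i(\gamma;x)$ over all $i$ and $\gamma\in Z_i^0$. By Eq.~\eqref{eq:twist} it depends only on the cohomology class of $x$. Since $A(\gamma)=V_i(\gamma)$, all configurations occurring in one sector have the same total charge.

\subsection{Distance and absorption of light cocycles}

For a 1-cochain $\zeta$, let $W(\zeta)$ be the set of qudits adjacent to $\supp\zeta$ in $\Gamma$.

\begin{definition}\label{def:dist}
A twisted triple has \emph{distance at least $D$} if:
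\begin{itemize}
\item[(D1)] every 1-cocycle of weight below $D$ is a coboundary;
\item[(D2)] every 1-cycle of weight below $D$ annihilates $\cA$;
\item[(D3)] if $u\in C_i^0$ and $|du|<D/\Delta$, then among the $x\in\cA$ that vanish on $W(du)$, the value $\theta_i(u;x)$ depends only on the total charge of $x$.
\end{itemize}
\end{definition}

The next lemma is an operator form of the cleaning arguments in Refs.~\cite{ZTKH,LWHL}. It needs no bound on the weight of a primitive of $\zeta$.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $\zeta$ be a 1-cocycle of one colour with $|\zeta|<D/\Delta$. On each sector $\cH_\sigma$, the operator $X(\zeta)$ equals a linear combination of operators $Z(\eta)$ with $\supp\eta\subseteq W(\zeta)$.
\end{lemma}

\begin{proof}
By (D1), $\zeta=du$ with $u\in C_i^0$. Hence $X(\zeta)=\omega^{\langle\sigma,u\rangle}V_i(u)^{-1}$ on $\cH_\sigma$. Put $W=W(\zeta)$, so that $|W|<D$, and take $y\in\cA_j$ and $z\in\cA_l$.

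By (D2), every chain on $W$ that annihilates the coboundaries also annihilates $y$. So $y|_W=(dv)|_W$ for some $v\in C^0_j$, which we choose as a function of $y|_W$. Choose $v'\in C^0_l$ likewise for $z$, and put $y'=y-dv$ and $z'=z-dv'$. Equation~\eqref{eq:twist} gives
\[
\theta_i(u;y,z)=\theta_i(u;y',z')+\theta_l(v';\zeta,y')+\theta_j(v;\zeta,z).
\]
The first term is constant on $\cH_\sigma$ by (D3). The second vanishes because $y'|_W=0$. The third depends only on $y|_W$ and $z|_W$. Thus $V_i(u)$ agrees on $\cH_\sigma$ with a diagonal operator on $W$, and every such operator is a combination of $Z$ operators.
\end{proof}

\begin{remark}
Condition (D1) concerns the $X$ distance of the parent CSS codes. Given (D1), the other two conditions are equivalent, up to a constant factor in $D$, to the Knill--Laflamme condition in every sector. If (D2) fails, a light $Z(\eta)$ distinguishes two states of $\cH_0$, namely those on the gauge orbits of $0$ and of a one-colour cocycle. If only (D3) fails, the proof above gives an operator on $\supp\zeta\cup W$ that distinguishes two orbits of equal total charge. Conversely, a light Pauli operator that creates no flux becomes, by Lemma~\ref{lem:absorb}, a combination of light $Z$ operators. Each of these changes the sector or is trivial by (D2).
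\end{remark}

\subsection{Protocol and noise model}

For the gauging measurement we take $\cA_\gr=\im d$. The input $\psi$ is a code state of the red and blue CSS codes, supported on $\cA_\rd\oplus\cA_\bl$. For a linear functional $w$ on $Z_\gr^0$, let $\Pi_w$ project onto the configurations $(a,b)$ with $\theta_\gr(\gamma;a,b)=w(\gamma)$ for all $\gamma\in Z^0_\gr$. The goal is the projective measurement $\{\Pi_w\}$. We use the protocol of Refs.~\cite{Davydova,ZTKH}, with corrections $c_1=0,c_2,\dots,c_{T+1}$ computed from earlier flux outcomes.

\begin{enumerate}
\item \textit{Initialization.} Prepare the green qudits in $|0\rangle$.
\item \textit{Gauging.} In round $t=1,\dots,T$, apply $X(-c_t)$. Then measure all checks in a fixed order, by a bounded-depth circuit with one ancilla per check. Round $T$ ends with a $Z$-basis readout of the green qudits, from which the green flux of that round is computed.
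\item \textit{Ungauging.} Apply $X(-c_{T+1})$, acting on green by shifting the readout. Find $\rho$ such that $d\rho$ is the shifted readout, and apply the bounded-depth CZ circuit $V_\gr(\rho)^{-1}$. If there is no such $\rho$, do nothing.
\end{enumerate}

The noise is \emph{local stochastic} of rate $\lambda$ \cite{Gottesman}. A random set of circuit locations and input qudits is faulty, and any $s$ given ones are all faulty with probability at most $\lambda^s$. Faulty locations undergo arbitrary operations, possibly with a shared environment.

To define success we append, as usual, one noiseless measurement of the Pauli stabilizers of the two output blocks. A decoder then announces $w$ and applies a Pauli correction. The protocol \emph{succeeds} on a set of faulty locations if the resulting instrument is exactly $\{\Pi_w\}$.

Fix the faulty locations and the measurement record, and regard step 3 as round $T+1$. Conjugate each fault back to the start of its round, where it acts on a bounded neighbourhood, and expand it in Pauli operators. A Pauli operator on a fresh ancilla is trivial or shifts that ancilla's outcome.

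The operator applied to $\psi$ is therefore a linear combination of \emph{Pauli terms}. In each term, round $t$ consists of an error $X(f_t)$ times a $Z$ error, the correction, and the ideal operations with shifted outcomes. Let $m_t$ be the shift of the flux outcomes. Readout errors have become data errors, so $m_T$ has no green part. Neither has $f_{T+1}$. All errors and shifts are supported in the set $F\subseteq\Gamma\times\{1,\dots,T+1\}$ of backward light cones of the faults.

\section{Just-in-time decoding of fluxes}\label{sec:flux}

\subsection{Sparse fault sets}

Let $\cG$ be the graph on $\Gamma\times\mathbb Z$ that joins $(v,t)$ to $(v',t')$ when $\operatorname{dist}_\Gamma(v,v')\le6$ and $|t-t'|\le1$. Its degree $\Delta'$ is bounded. Connectivity always refers to $\cG$, and the vertices with time $t$ form \emph{layer} $t$.

Call $F$ \emph{$(\alpha,k)$-sparse} if $|S\cap F|<\alpha|S|$ for every connected set $S$ with $|S|\ge k$. The following estimate is standard \cite{KP,Gottesman,FGL}.

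\begin{lemma}\label{lem:sparse}
For each $\alpha>0$ there is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, the set $F$ fails to be $(\alpha,k)$-sparse with probability at most $N(T+1)2^{-k}$.
\end{lemma}

\begin{proof}
For some constant $b$, each light cone has at most $b$ vertices and each vertex lies in at most $b$ cones. So $s$ given vertices all lie in $F$ with probability at most $\lambda_1^s$, where $\lambda_1=2^b\lambda^{1/b}$. At most $(e\Delta')^s$ connected sets of size $s$ contain a given vertex, and a violating set contains a vertex of $F$. The probability is thus at most $N(T+1)\sum_{s\ge k}(2e\Delta'\lambda_1^\alpha)^s$. Choose $\lambda_0$ so that the bracket is at most $1/4$.
\end{proof}

\subsection{Frames and footprints}

Dressed checks and $Z$ errors preserve the flux. A Pauli term therefore vanishes unless the recorded flux outcomes are
\[
s_t=d\sum_{t'\le t}(f_{t'}-c_{t'})+m_t\qquad(1\le t\le T).
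\]
We then call the \emph{history} $h=(f_t,m_t)_t$ \emph{consistent} with the record. The record determines the \emph{detectors} $df_t+m_t-m_{t-1}$, where $m_0=0$.

The variables in any one coordinate of a detector are pairwise adjacent. So if a detector of a history vanishes, it also vanishes on each connected component of that history.

\begin{definition}
Let $h$ be consistent and supported in $F$. A \emph{frame} for $h$ is a sequence $r_0=0,r_1,\dots,r_{T+1}\in C^1$ with $dr_t=d\sum_{t'\le t}(f_{t'}-c_{t'})$, such that $r_{T+1}$ has no green part. A \emph{footprint} is a set $\Omega\supseteq F$ whose layer $t$ contains the supports of $r_t$, $r_{t-1}$ and $c_t$ for $1\le t\le T+1$.
\end{definition}

We give two flux decoders. Each comes with a rule that assigns a frame and a footprint to every pair $(F,h)$.

\subsection{A decoder for arbitrary codes}

After round $t\le T$, let $h^t$ be a minimum-weight history on layers $1,\dots,t$ with the observed detectors. For $t=T$, require that its last outcome shift have no green part. Put $h^0=0$.

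For a history $z$, let $\pi z$ be the sum over time of its data errors. Let $[z]_t$ be its restriction to the components that meet layer $t-1$ or $t$. The decoder outputs
\begin{equation}\label{eq:decoder}
c_{t+1}=\pi[h^t-h^{t-1}]_t .
\end{equation}
For the analysis, write $h_{\le t}$ for the first $t$ layers of $h$, and set
\begin{equation}\label{eq:frame}
r_1=f_1,\qquad r_{t+1}=f_{t+1}+\pi[h_{\le t}-h^t]_t .
\end{equation}

Both differences have vanishing detectors up to layer $t-1$. A discarded component $z$ lies below layer $t-1$, so summing its detectors gives $d\pi z=0$. Hence $d\sum_{t'\le t+1}c_{t'}=d\pi h^t$, and $r_{t+1}$ has the required coboundary. Summing the detectors of $h_{\le T}-h^T$ shows that the green part of $r_{T+1}$ is a cocycle. We replace that part by zero and obtain a frame.

Let $F_t$ be layer $t$ of $F$. Put $U_{T+1}=F_{T+1}$ and, for $1\le t\le T$,
\[
U_t=F_t\cup\supp(h_{\le t}-h^t)\cup\supp(h_{\le t-1}-h^{t-1}).
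\]
A \emph{cluster of time $t$} is a component $K$ of $U_t$ that meets layer $t-1$ or $t$. Its \emph{patch} is
\[
K^*=K\cup\bigl(\bar K\times\{t,t+1,t+2\}\bigr),
\]
where $\bar K$ is the projection of $K$ to $\Gamma$. The patch is connected, and $|K^*|\le4|K|$.

Let $\Omega$ be the union of all patches. Since $\supp(h^t-h^{t-1})\subseteq U_t$, Eqs.~\eqref{eq:decoder} and \eqref{eq:frame} show that $\Omega$ is a footprint.

\begin{lemma}\label{lem:dense}
Every cluster satisfies $|K|\le3|K\cap F|$.
\end{lemma}

\begin{proof}
Let $S$ be a component of $\supp(h_{\le t}-h^t)$. Replacing $h^t$ by $h$ on $S$ preserves the detectors and the constraint at $t=T$. By minimality,
\[
|S\setminus F|\le|S\cap\supp h^t|\le|S\cap\supp h|\le|S\cap F|.
\]
Sum over the components $S\subseteq K$ of each of the two differences. This gives $|K\setminus F|\le2|K\cap F|$.
\end{proof}

Clusters of different times can use the same faults, so their union need not be dense in faults. The next proposition overcomes this.

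\begin{proposition}\label{prop:general}
Let $(F,h)$ and $(\hat F,\hat h)$ be consistent with the same record, and let $F$ and $\hat F$ be $(1/78,k)$-sparse, with $k\ge2$. Then every component of $\Omega\cup\hat\Omega$ has $2^{O(\log^2k)}$ vertices and meets fewer than $k$ layers.
\end{proposition}

\begin{proof}
The set $E=F\cup\hat F$ is $(1/39,k)$-sparse. By Lemma~\ref{lem:dense}, every cluster of either history has fewer than $k$ vertices.

\emph{Cores.} Go through the clusters of both histories in order of decreasing size. Keep a cluster as a \emph{core} if it is disjoint from the cores already kept. Assign each cluster to a core that meets it and is at least as large. The \emph{blob} of a core is the union of the patches of its assigned clusters, and it is connected. Call two blobs linked if they intersect or are adjacent. For a given component of $\Omega\cup\hat\Omega$, choose a rooted spanning tree of the links among its blobs.

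\emph{The tree has polynomial degree.} A cluster of time $t$ lies in layers $t-k,\dots,t$. So if $(v,s)\in K^*$, then $K$ contains a vertex $(v,s')$, and both $s'$ and $t$ are within $k+2$ of $s$. At most two clusters of a given time contain a given vertex. Every vertex therefore lies in $O(k^2)$ patches. It follows that a blob consists of $O(k^3)$ patches and has $O(k^4)$ vertices. It is linked to at most $\Lambda=O(k^6)$ other blobs.

\emph{Subtrees of degree three are small.} Take a subtree of degree at most three. For each of its edges, choose two patches that realize the link, one from each blob. Let $S$ be the union of these patches and the cores $K_1,\dots,K_m$ of the subtree. Then $S$ is connected, and
\[
\sum_i|K_i|\le|S|\le13\sum_i|K_i|,\qquad |S\cap E|\ge\frac13\sum_i|K_i|,
\]
because the cores are disjoint. Sparsity forces $|S|<k$, and hence $m<k$.

The same estimate applies to the tree path between any two vertices of the component, after adding at each end a patch containing that vertex. The two vertices thus lie in a connected set of size below $k$. This proves the claim about layers.

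\emph{Counting blobs.} For a node $x$, let $\beta(x)$ be the largest size of a subtree rooted at $x$ with at most two children per node. Let $\nu_j$ be the largest size of a rooted tree with at most $\Lambda$ children per node and $\beta(\text{root})<2^j$. Thus $\nu_0=0$.

Starting at the root, repeatedly move to a child of largest $\beta$. This path has fewer than $2^j$ nodes. Any other child $y$ of a node $x$ on the path has $2\beta(y)<\beta(x)<2^j$. Therefore
\[
\nu_j\le2^j(1+\Lambda\nu_{j-1}),\qquad\text{so}\qquad\nu_j\le(2^{j+1}\Lambda)^j .
\]
Our tree has $\beta(\text{root})<k$. Take $j=\lceil\log k\rceil$ and multiply by the blob size $O(k^4)$.
\end{proof}

\subsection{A decoder for confined fluxes}

Following Ref.~\cite{Quintavalle}, say that fluxes are \emph{linearly confined} if, for a constant $\kappa\ge1$, every $e\in C^1$ with $|e|<D$ is within distance $\kappa|de|$ of a cocycle. In this case we decode each round separately. Choose $c_{t+1}$ and $\mu_t$ with $dc_{t+1}+\mu_t=s_t$ so as to minimize $|c_{t+1}|+2\kappa|\mu_t|$. For $t=T$, require that $\mu_T$ have no green part.

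\begin{proposition}\label{prop:confined}
This decoder admits frames and footprints with the following property. Let $(F,h)$ and $(\hat F,\hat h)$ be consistent with the same record, and let $F$ and $\hat F$ be $(1/(112\kappa),k)$-sparse, with $k\le D$. Then every component of $\Omega\cup\hat\Omega$ has fewer than $k$ vertices.
\end{proposition}

\begin{proof}
Put $r_1=f_1$. Given $r_t$ with $t\le T$, let
\[
Y_t=\supp(r_t-c_{t+1})\cup\supp(m_t-\mu_t),
\]
placed in layer $t$. For a component $Y$ of $Y_t$, put $e_Y=(r_t-c_{t+1})|_Y$, so that $de_Y=(\mu_t-m_t)|_Y$. Let $e'_Y$ have minimum weight subject to $de'_Y=de_Y$. By minimality, every component of $e_Y'$ is adjacent to $Y$.

Set $r_{t+1}=f_{t+1}+\sum_Ye'_Y$. This is a frame, since for $t=T$ no $e'_Y$ has a green part. To form $\Omega$, place $F_t$, $\supp r_t$, $Y_t$ and the supports of these $e'_Y$ in layers $t$ and $t+1$, for every $t$.

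Write $|\cdot|_Y$ for the weight inside $Y$. Replacing $(c_{t+1},\mu_t)$ by $(r_t,m_t)$ on $Y$ is allowed, so
\[
|c_{t+1}|_Y+2\kappa|\mu_t|_Y\le|r_t|_Y+2\kappa|m_t|_Y .
\]
This gives the first bound below. When $|Y|<D$, confinement gives the second:
\begin{align*}
|Y|&\le2|r_t|_Y+4\kappa|m_t|_Y,\\
|e'_Y|&\le\kappa|de_Y|\le\tfrac12|r_t|_Y+2\kappa|m_t|_Y .
\end{align*}

Consider a component of $\Omega$ containing $\Phi$ vertices of $F$. Let $R$ and $R'$ be the total weights of its $r_t$ and its $e'_Y$. Then $R\le\Phi+R'$ and $R'\le R/2+2\kappa\Phi$. Hence $R\le(2+4\kappa)\Phi$ and $R'\le(1+4\kappa)\Phi$. The component has at most
\[
2\bigl(\Phi+R+(2R+4\kappa\Phi)+R'\bigr)\le56\kappa\Phi
\]
vertices, and hence fewer than $k$.

The condition $|Y|<D$ follows by induction on $t$. The same count applies to the part of $\Omega$ built up to and including $Y_t$, and there it uses confinement only at earlier times.

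Finally, a component $S$ of $\Omega\cup\hat\Omega$ is a union of whole components of $\Omega$ and of $\hat\Omega$. So $|S|\le56\kappa(|S\cap F|+|S\cap\hat F|)$, and sparsity forces $|S|<k$.
\end{proof}

\section{Decoding of charges and the threshold theorem}\label{sec:charge}

\subsection{Reduction to Pauli charge histories}

Let $\Omega^+$ consist of the vertices within $\Gamma$-distance 2 of a vertex of $\Omega$ in the same layer. Let $o_t\in C_0$ be the recorded outcomes of the dressed checks in round $t$.

\begin{proposition}\label{prop:pauli}
Suppose that the components of $\Omega$ have fewer than $D/\Delta$ vertices. Then a Pauli term with history $h$ maps $\psi$ to a linear combination, with coefficients independent of $\psi$, of vectors
\begin{equation}\label{eq:output}
X(r_{T+1})\,Z(\eta_{T+1})\,\Pi_w\psi ,
\end{equation}
where only the red and blue parts of $\eta_{T+1}$ act. For each such vector there are a green $\sigma\in C_0$, and chains $g_t\in C_1$ and $n_t\in C_0$ supported in layer $t$ of $\Omega^+$, such that $w=\sigma|_{Z^0_\gr}$, $\eta_t=g_1+\dots+g_t$, and
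\begin{equation}\label{eq:charges}
o_t=\sigma-\partial\eta_t+n_t\qquad(1\le t\le T).
\end{equation}
\end{proposition}

\begin{proof}
Write $\psi\otimes|0\rangle=\sum_\sigma\Psi_\sigma$, summed over green $\sigma$, with
\[
\Psi_\sigma=\frac1{|C^0_\gr|}\sum_{\rho\in C^0_\gr}\omega^{-\langle\sigma,\rho\rangle}V_\gr(\rho)\psi\otimes|d\rho\rangle .
\]
The red and blue dressed checks fix $\psi\otimes|0\rangle$, so $\Psi_\sigma\in\cH_\sigma$. By linearity we follow one $\sigma$. We show that after round $t$ the state is a combination of vectors $X(r_t)Z(\eta_t)\Psi_\sigma$. The green readout can be postponed until after the last correction, which only shifts it.

\emph{Errors and corrections.} These change the $X$ operator from $X(r_{t-1})$ to $X(r_t)X(\zeta)$, where $\zeta=r_{t-1}+f_t-c_t-r_t$ is a cocycle supported in $\Omega$. Split $\zeta$ by colour and by component of $\Omega$. Each part is a cocycle of weight below $D/\Delta$. It commutes with $Z$ operators up to a phase, so it can be moved next to $\Psi_\sigma$. There Lemma~\ref{lem:absorb} replaces it by $Z$ operators in $\Omega^+$. These join the $Z$ faults in $g_t$.

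\emph{Dressed checks.} Expanding $\theta_i(v;x+r_t)$ gives
\[
A(v)X(r_t)=(\text{phase})\,X(r_t)A(v)Z(\xi_v),
\]
where $\xi_v$ is supported on neighbours of $\supp r_t$. Both $\xi_v$ and the phase are trivial unless $v$ is such a neighbour.

Every $Z(\eta)\Psi_\sigma$ is an eigenvector of $A(v)$. A spectral projector of $A(v)$ is a polynomial in $A(v)$. It therefore maps $X(r_t)Z(\eta)\Psi_\sigma$ to a combination of the vectors $X(r_t)Z(\eta+j\xi_v)\Psi_\sigma$, $j\in\FF_p$. We add $j\xi_v$ to $g_t$.

If $v$ is at distance more than 2 from $\supp r_t$, its eigenvalue is definite and is unaffected by all the $\xi_{v'}$. Its outcome is then $(\sigma-\partial\eta_t)_v$, up to a shift supported in $F$. This proves Eq.~\eqref{eq:charges}.

\emph{Ungauging.} Treat the errors and the correction of round $T+1$ as above. Since $r_{T+1}$ has no green part, the shifted readout is a coboundary $d\rho$. Projecting $\Psi_\sigma$ onto it gives a multiple of
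\[
V_\gr(\rho)\sum_{\gamma\in Z_\gr^0}\omega^{-\langle\sigma,\gamma\rangle}V_\gr(\gamma)\psi\ \propto\ V_\gr(\rho)\Pi_w\psi .
\]
The green part of $\eta$ contributes only a phase. Conjugating $X(r_{T+1})$ by $V_\gr(\rho)$ produces a $Z$ operator on neighbours of $\supp r_{T+1}$, which we add to $g_{T+1}$.
\end{proof}

\subsection{The threshold}

On the vector \eqref{eq:output}, the final noiseless measurement reveals the red and blue parts of $dr_{T+1}$ and $\partial\eta_{T+1}$. An \emph{explanation} of the full record is a tuple $(F,h,\sigma,g,n)$ with these properties:
\begin{itemize}
\item $F$ is $(\alpha,k)$-sparse, with $\alpha$ as in Proposition~\ref{prop:general} or \ref{prop:confined};
\item $h$ is consistent and supported in $F$;
\item $\sigma$ is green, and $g$ and $n$ are supported in $\Omega^+$;
\item Eq.~\eqref{eq:charges} holds, and the final outcomes are reproduced.
\end{itemize}
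The final decoder picks any explanation $(\hat F,\hat h,\hat\sigma,\hat g,\hat n)$. It announces $\hat w=\hat\sigma|_{Z^0_\gr}$ and undoes $X(\hat r_{T+1})Z(\hat\eta_{T+1})$.

\begin{theorem}[Threshold]\label{thm:main}
There are constants $\lambda_0,c>0$ such that the following holds for every twisted triple of sufficiently large distance $D$. At noise rate $\lambda\le\lambda_0$, the gauging measurement with $T\ge k\ge2$ rounds fails with probability at most
\[
N(T+1)\,2^{-k}
\]
in each of two cases:
\begin{itemize}
\item[(a)] $k\le2^{c\sqrt{\log D}}$;
\item[(b)] fluxes are linearly confined and $k\le cD$. Here $\lambda_0$ also depends on $\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sparse} it suffices to prove success when $F$ is sparse. Choose $c$ so that Proposition~\ref{prop:general}, or Proposition~\ref{prop:confined} in case (b), gives components with fewer than $D/(3\Delta^2)$ vertices. Each component also misses one of the layers $1,\dots,T$. Proposition~\ref{prop:pauli} applies, so every vector contributing to the record supplies an explanation. We compare it with the one chosen by the decoder.

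The difference $r_{T+1}-\hat r_{T+1}$ is a cocycle supported in $\Omega\cup\hat\Omega$. Its restriction to each component is a light cocycle. By (D1) it is a coboundary, so it acts trivially on $\Pi_w\psi$.

Put $g'=g-\hat g$, $n'=n-\hat n$ and $n'_0=n'_{T+1}=0$. The equations
\begin{equation}\label{eq:det}
\partial g'_t-n'_t+n'_{t-1}=0
\end{equation}
hold for $1\le t\le T+1$ in red and blue, and for $2\le t\le T$ in green. Two variables in one coordinate of Eq.~\eqref{eq:det} are within $\Gamma$-distance 2 of each other. A nonzero variable is within distance 2 of $\Omega\cup\hat\Omega$. Since $\cG$ has range 6, the pair $(g',n')$ splits into pieces, one for each component, that satisfy Eq.~\eqref{eq:det} separately. Each piece has weight below $D$.

In red and blue, summing Eq.~\eqref{eq:det} shows that $\sum_tg'_t$ is a cycle for each piece. By (D2) it acts trivially on $\Pi_w\psi$.

In green, the chain $\partial\sum_{t'\le t}g'_{t'}-n'_t$ of a piece is independent of $t\in\{1,\dots,T\}$. Evaluating it in a layer that the piece misses shows that it is a boundary. By Eq.~\eqref{eq:charges} these chains sum to $\sigma-\hat\sigma$. Boundaries vanish on $Z^0_\gr$, so $\hat w=w$.

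Every Kraus operator is therefore a scalar multiple of $\Pi_{\hat w}$ on the input space. By trace preservation, the squared moduli of the scalars for a given $w$ sum to one whenever $\Pi_w\ne0$ there. The instrument is exactly $\{\Pi_w\}$.
\end{proof}

\begin{corollary}[Memory]\label{cor:memory}
For any choice of $\cA$ and any $T$, a state of $\cH_0$ survives $T$ noisy rounds with the same failure bound, when the run is closed by two noiseless rounds.
\end{corollary}

\begin{proof}
Omit the readout and step 3. In the first noiseless round, require the flux decoder to use no outcome shift in any colour. The next frame can then be taken to be zero, so the last round reports $\partial\eta$ exactly. The rest of Sec.~\ref{sec:flux} and the proof of Proposition~\ref{prop:pauli} are unchanged, with $\sigma=0$. Equation~\eqref{eq:det} now holds at both ends in all colours, and (D2) applies as above.
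\end{proof}

\begin{corollary}[Good codes]\label{cor:good}
Let the code have $n$ qudits and $N=O(n)$ sites. Suppose that the three parent codes have $Z$ distance $\Omega(n)$ and are small-set coboundary expanders \cite{DHLV}. That is, for constants $a,b>0$, every $e\in C^1_i$ with $|e|<an$ admits $u\in C^0_i$ with $|e-du|\le b|de|$ and $|u|\le b|e|$. Then, below a constant threshold, memory and gauging measurement with $T=\Theta(n)$ fail with probability $e^{-\Omega(n)}$.
\end{corollary}

\begin{proof}
Confinement, (D1) and (D2) are immediate for a small enough $D=\Omega(n)$. For (D3), take $u'$ with $du'=du$ and $|u'|\le b|du|$, and let $y,z$ vanish on $W(du)$. By Eq.~\eqref{eq:twist}, adding a coboundary to $y$ does not change $\theta_i(u';y,z)$. As in Lemma~\ref{lem:absorb}, we may thus make $y$ vanish on all qudits adjacent to $\supp u'$. So $\theta_i(u';y,z)=0$, and $\theta_i(u;x)=\theta_i(u-u';x)$ is an entry of the total charge. Apply case (b).
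\end{proof}

\section{Instantiation: a 2D fountain at constant magic rate}\label{sec:inst}

\subsection{Code construction}

The input is a pair of classical codes $\mathcal C,\mathcal C'\subseteq\FF_q^M$, where $q$ is a fixed power of $p$. They have parity-check matrices $H,H'$ of bounded row and column weight and distances at least $D$. They also satisfy $\mathcal C*\mathcal C\subseteq\mathcal C'$, where $*$ is the coordinatewise product.

We adapt the high-rate construction of Ref.~\cite{ZTKH}. As its authors note, their parent codes have constant-weight $X$ operators on the unused logical qudits, so (D1) fails there. Deleting redundant checks removes these operators.

\begin{construction}\label{con}
Delete rows of $H'$ until the rest are independent. For each remaining row $\chi$, with support $S$, append to $H$ a full-rank parity-check matrix $H_\chi$ of the restricted code $\mathcal C|_S$. Let $P$ be the two-term complex with $P^0=\FF_q^M$ and $d=H$. Let $Q$ be the one with $Q^1=\FF_q^M$ and $d=H'^{\mathsf T}$. Set
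\[
C_\rd=Q\otimes P,\qquad C_\bl=P\otimes Q,\qquad C_\gr=P\otimes P .
\]
\end{construction}

To define the twist, we first build a form $\phi$ of total degree one on $Q\times P\times P$. For $e\in Q^1$ and $f,g\in P^0$, put $\phi(e,f,g)=\sum_ie_if_ig_i$.

For a row $\chi$, viewed as a basis vector of $Q^0$, the form $B(f,g)=\phi(d\chi,f,g)$ depends only on $f|_S$ and $g|_S$. It vanishes on $\mathcal C|_S\times\mathcal C|_S$. Let $L$ be a right inverse of $H_\chi$. For $s\in P^1$ with component $s_\chi$ on the rows of $H_\chi$, put
\begin{align*}
\phi(\chi,s,g)&=-B(Ls_\chi,g),\\
\phi(\chi,f,s)&=-B(f-LH_\chi f,\,Ls_\chi).
\end{align*}
Since $B(f-LH_\chi f,\,g-LH_\chi g)=0$, we get
\[
\phi(d\chi,f,g)+\phi(\chi,df,g)+\phi(\chi,f,dg)=0 .
\]
Now define
\[
\tau(x\otimes x',y\otimes y',z\otimes z')=\pm\phi(x,y,z)\,\phi(y',x',z'),
\]
with the Koszul sign of the reordering. Each factor annihilates coboundaries, so $\tau$ satisfies Eq.~\eqref{eq:stokes}. The resulting triple has bounded degree, $n=\Theta(M^2)$ qudits, and $N=O(n)$ sites.

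\subsection{Distance and logical action}

\begin{lemma}\label{lem:hgp}
With $\cA_\rd=Z^1_\rd$, $\cA_\bl=Z^1_\bl$ and $\cA_\gr=\im d$, Construction~\ref{con} has distance at least $D$.
\end{lemma}

\begin{proof}
We have $H^0(P)=\mathcal C$, $H_1(Q)=\mathcal C'$ and $H^0(Q)=0$. We use the standard product bounds \cite{TZ,ZTKH} for two-term complexes $K,K'$. A cocycle with a nonzero K\"unneth component in $H^1(K)\otimes H^0(K')$ weighs at least the distance of $H^0(K')$. A cycle with a nonzero component in $H_1(K)\otimes H_0(K')$ weighs at least the distance of $H_1(K)$.

In all three colours, every nonzero K\"unneth summand of $H^1$ has $\mathcal C$ as its $H^0$ factor. This gives (D1). In red and blue, the only nonzero summand of $H_1$ has $\mathcal C'$ as its $H_1$ factor. This gives (D2), which is automatic in green.

For red or blue $u$, the green argument in (D3) is some $d\rho$. Then $\theta_i(u;y,d\rho)=\theta_\gr(\rho;du,y)=0$, since $y$ vanishes on $W(du)$.

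A green $u$ is an $M\times M$ matrix. Let $I$ index its rows that are not in $\mathcal C$, and let $J$ index its columns that are not in $\mathcal C$. Then $|I|+|J|\le|du|<D$. The restriction of $u$ to $I^c\times J^c$ lies in $\mathcal C|_{I^c}\otimes\mathcal C|_{J^c}$, so it extends to some $\gamma\in\mathcal C\otimes\mathcal C=Z^0_\gr$. A row of $u-\gamma$ outside $I$ is a codeword supported in $J$, and hence is zero.

Let $a,b$ be red and blue cocycles vanishing on $W(du)$. By Eq.~\eqref{eq:twist}, adding a coboundary to $a$ does not change $\theta_\gr(u-\gamma;a,b)$. No nonzero word of $\mathcal C'$ is supported in $I$, so the coboundaries of $Q$ take arbitrary values on $I$. We may therefore assume $a=\sum_je_j\otimes f_j$, with $f_j\in\mathcal C$ and with $e_j\in Q^1$ vanishing on $I$. The first factor of $\tau$ then gives $\theta_\gr(u-\gamma;a,b)=0$. So $\theta_\gr(u;a,b)=\theta_\gr(\gamma;a,b)$, which proves (D3).
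\end{proof}

The logical action follows the matching argument of Ref.~\cite{ZTKH}. Let $\mathcal I$ be an information set of $\mathcal C$. For $i\in\mathcal I$, let $\delta_i$ be the unit vector, and let $f_i\in\mathcal C$ agree with $\delta_i$ on $\mathcal I$. For
\[
a=\sum_{i,j\in\mathcal I}a_{ij}\,\delta_i\otimes f_j,\qquad
b=\sum_{i,j\in\mathcal I}b_{ij}\,f_i\otimes\delta_j,
\]
the definition of $\tau$ gives
\begin{equation}\label{eq:match}
\tau(a,b,\gamma)=\pm\sum_{i,j\in\mathcal I}a_{ij}b_{ij}\gamma_{ij}.
\end{equation}
The entries of $\gamma\in\mathcal C\otimes\mathcal C$ on $\mathcal I\times\mathcal I$ are arbitrary. The selected classes are therefore independent. On them, $\{\Pi_w\}$ measures exactly the products $a_{ij}b_{ij}\in\FF_q$.

\begin{theorem}[Fault-tolerant magic state fountain]\label{thm:fountain}
Let $p\ge11$ be prime. There are constants $\lambda_0,c>0$, a power $q$ of $p$, and an infinite family of twisted 2D hypergraph-product codes with the following properties.
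\begin{itemize}
\item[(i)] They have $n$ qudits of dimension $p$, bounded check weight and distance $\Omega(\sqrt n)$.
\item[(ii)] Initialize $s=\Theta(n)$ selected pairs of logical $\FF_q$-qudits in $|{+}{+}\rangle$, and all others in $|0\rangle$. The ideal protocol leaves $\Theta(s)$ known pairs in the CZ magic state $\propto\sum_{ab=0}|a,b\rangle$, except with probability $e^{-\Omega(s)}$.
\item[(iii)] For $\lambda\le\lambda_0$ and $2\le T\le2^{c\sqrt{\log n}}$, the noisy protocol with $T$ rounds fails with probability $O(nT2^{-T})$.
\end{itemize}
For every prime $p$ and every $0<\epsilon<1$, the same holds with $s=\Omega(n^{1-\epsilon})$ and distance $\Omega(n^{(1-\epsilon)/2})$.
\end{theorem}

\begin{proof}
For $p\ge11$, use the codes of Proposition~\ref{prop:classical}. For arbitrary $p$, use Theorem~4.1 and Lemma~5.5 of Ref.~\cite{GTZ}, as collected in Ref.~\cite{ZTKH}. They give bounded-degree Tanner codes with $\mathcal C*\mathcal C\subseteq\mathcal C'$ over a fixed $\FF_q$, where $\dim\mathcal C$ and both distances are at least $M^{1-\epsilon}$.

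Lemma~\ref{lem:hgp} gives (i), and Theorem~\ref{thm:main}(a) with $k=T$ gives (iii). By Eq.~\eqref{eq:match}, the $s=(\dim\mathcal C)^2$ outcomes are independent, and each is zero with probability $(2q-1)/q^2$. A Chernoff bound gives (ii).
\end{proof}

For $p\ge11$ and failure probability $\delta$ in the range allowed by (iii), the protocol thus uses $O(1)$ qudits and $O(\log(n/\delta))$ qudit-rounds per magic state. The bounds in Ref.~\cite{ZTKH} are $O(n^\epsilon)$ qudits per state, held for a number of rounds proportional to the distance.

\section{Discussion and Outlook}\label{sec:disc}

For twisted qLDPC codes, as for Pauli codes, sparse checks and polynomial distance suffice for a threshold. The just-in-time decoder needs no geometry.

\subsection*{Code parameters}

Our explicit family keeps the 2D product structure, so it does not match the linear distance of Ref.~\cite{LWHL}. The distance proof there combines expansion of the parent complexes with cleaning. Corollary~\ref{cor:good} gives failure probability $e^{-\Omega(n)}$ for every twisted triple that meets its expansion hypotheses, but we have not checked those hypotheses for each family in that work.

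Constant magic rate on qubits would follow from Construction~\ref{con}, given a good pair $\mathcal C,\mathcal C'$ in characteristic two. Our classical input covers only $p\ge11$.

\subsection*{Decoding}

The loss in Theorem~\ref{thm:main}(a) comes from pruning the tree of blobs to degree three. We do not know whether another real-time decoder achieves $e^{-D^{\Omega(1)}}$ for all codes. Efficient versions of the flux and charge decoders also remain to be found.

\appendix

\section{Classical codes with a multiplication property}

Linearly many 0-cocycles of an auxiliary complex already underlie Ref.~\cite{LLHL}, and almost linear dimension was obtained in Refs.~\cite{GTZ,TanZhu}. We claim no priority for the next statement and derive it in the form needed above.

\begin{proposition}\label{prop:classical}
For every prime $p\ge11$ there are a power $q$ of $p$ and an infinite family of LDPC codes $\mathcal C,\mathcal C'\subseteq\FF_q^M$ with $\mathcal C*\mathcal C\subseteq\mathcal C'$, such that $\dim\mathcal C$ and both distances are $\Omega(M)$.
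\end{proposition}

Fix a real quadratic field in which $p$ is inert. For $m\ge3$ prime to $p$, let $S_m$ be a connected component of its Hilbert modular surface of full level $m$ over $\overline{\FF}_p$. Write $\cL=\cL_1\otimes\cL_2$ for the determinant of the Hodge bundle. We use three classical facts.

\begin{itemize}
\item[(H1)] $S_m$ is smooth, has canonical bundle $\cL^2$, and has a smooth projective compactification. It is the reduction of a smooth scheme whose complex fibre is the connected quotient by the level-$m$ congruence subgroup. Raising the level gives finite \'etale covers whose degrees are the subgroup indices \cite{Rapoport}.
\item[(H2)] The partial Hasse invariants $H_1$ and $H_2$ are sections of $\cL_2^p\otimes\cL_1^{-1}$ and $\cL_1^p\otimes\cL_2^{-1}$, compatible with change of level. Their divisors are reduced, and each is a nonempty disjoint union of projective lines. The two divisors cross transversally, with $p^2+1$ crossings on each line \cite{BG,Goren}.
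\item[(H3)] The dimension of the complex Hilbert modular forms of parallel weight 4 is at least a positive constant times the index \cite{Shimizu}. By flatness, the same bound holds for $H^0(S_m,\cL^4)$.
\end{itemize}

\begin{proof}
Let $E$ be a line in the divisor of $H_1$, and put $d_i=\deg\cL_i|_E$. Counting zeros of $H_2$ gives $pd_1-d_2=p^2+1$. Also $E^2=pd_2-d_1$, and adjunction gives $E^2+2(d_1+d_2)=-2$. Hence $d_1=p$ and $d_2=-1$. By symmetry, every line has $E^2=-2p$ and $\deg\cL|_E=p-1$.

Form the $(p^2+1)$-regular multigraph whose vertices are the lines and whose $M$ edges are the crossings. Fix a base level $m_0$, trivialize $\cL$ at its crossings, and let $m$ run through the multiples of $m_0$ prime to $p$. Let $\mathcal C$ and $\mathcal C'$ be the Tanner codes whose local codes are the evaluations of $H^0(E,\cL^4)$ and $H^0(E,\cL^8)$. Then $\mathcal C*\mathcal C\subseteq\mathcal C'$.

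A projective line has no nontrivial connected \'etale cover. So every local code is a copy of one at level $m_0$, and all are defined over one finite field $\FF_q$. Moreover, $M$ is proportional to the index.

\emph{Dimension.} A section of a negative power of $\cL$ vanishes on every line, so it is divisible by $H_1H_2$. The quotient is again a section of a negative power. Iterating shows that the section is zero.

A section of $\cL^4$ that vanishes at all crossings vanishes on every line, because $4(p-1)<p^2+1$. It is then $H_1H_2$ times a section of $\cL^{5-p}$, and so is zero. Thus $H^0(S_m,\cL^4)$ embeds in $\mathcal C\otimes\overline{\FF}_p$, and (H3) gives $\dim\mathcal C=\Omega(M)$.

\emph{Distance.} The intersection matrix of the lines is the adjacency matrix minus $2p$ times the identity. By the Hodge index theorem it has at most one positive eigenvalue. The second largest eigenvalue of the graph is therefore at most $2p$.

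All local distances are at least $d_0=p^2+1-8(p-1)$, and $d_0-2p=(p-1)(p-9)>0$. Suppose that a nonzero word of either code touches a fraction $x$ of the vertices. These vertices span a subgraph of minimum degree at least $d_0$, and the eigenvalue bound gives $d_0\le(p^2+1)x+2p$. So $x$ is bounded below by a positive constant, and the word has weight $\Omega(M)$, as in Ref.~\cite{SS}.
\end{proof}

\end{document}
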